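\documentclass[12pt,reqno]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Higher-order asymptotics in the Hall--Janson coverage theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Centre balls with independent radii, distributed as $rY$, at the points of a Poisson process of intensity $t$ in $\R^d$. Hall and Janson found the limiting probability that these balls cover a compact set $k$ times. Penrose and Yang showed that for a suitable $r=r(t)$ the error is $O(1/\log t)$. We prove that their rate is exact, find its coefficient, and remove it by changing $r(t)$. The error becomes $(\log t)^{-2+o(1)}$ for all $k$ and $(\log t)^{-3+o(1)}$ for $k=1$, subject in low dimensions to a negative moment condition. With an implicitly defined $r(t)$ it is at most a negative power of $t$. On the upper tail of $Y$ we need only a moment of order $d+\eps$. We also show that, when $\E[Y^d]<\infty$, the Hall--Janson limit holds if and only if $\E[Y^d\1\{Y>y\}]=o(1/\log y)$.
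\end{abstract}

\section{Introduction and statement of results}\label{s:intro}

The probability that many small random balls cover a given set has a long history; see \cite{Aldous,HallBk}. Its limit was found by Hall \cite{HallZW} and Janson \cite{Janson}, and an error bound was obtained much later by Penrose and Yang \cite{PY}. Here we determine the leading terms of the error, and so obtain approximations that converge faster.

Fix $d,k\in\NN$ and put $n:=d+k-2$. Let $Y$ be a strictly positive random variable with law $\QQ$ (an atom at zero can be removed by thinning). Write $M_j:=\E[Y^j]$, and assume throughout that $M_d<\infty$. Let $\lambda_d$ be Lebesgue measure, $o$ the origin, $B(x,a)$ the closed ball with centre $x$ and radius $a$, and $\theta_j$ the volume of the unit ball of $\R^j$, with $\theta_0=1$. Set $\alpha:=\theta_dM_d$.

Let $\xi_t$ be a Poisson process on $\R^d\times(0,\infty)$ with intensity measure $t\lambda_d\otimes\QQ$. The balls $B(x,ra)$, $(x,a)\in\xi_t$, are called {\em grains}. Fix a compact $A\subset\R^d$ whose interior $A^o$ satisfies $\lambda_d(A^o)=\lambda_d(A)>0$. The {\em coverage threshold} $R_{t,k}$ is the least $r$ for which each point of $A$ lies in at least $k$ grains.

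\begin{theorem}[Hall \cite{HallZW}, Janson \cite{Janson}]\label{t:HJ}
Suppose $M_{d+\eps}<\infty$ for some $\eps>0$. If $\beta\in\R$ and $\alpha tr_t^d=\log t+n\log\log t+\beta$ for large $t$, then
\begin{equation}\label{e:HJ}
\lim_{t\to\infty}\PP[R_{t,k}\le r_t]=e^{-\mu},\qquad \mu:=c_{d,k,Y}\lambda_d(A)e^{-\beta},
\end{equation}
where
\[
c_{d,k,Y}:=\frac1{d!(k-1)!}\Big(\frac{\pi\theta_{d-1}}{\theta_d}\Big)^{d-1}\frac{M_{d-1}^d}{M_d^{d-1}}.
\]
\end{theorem}

Penrose and Yang \cite[Theorem 1.2]{PY} assume in addition that $d\ge2$ and $M_{2d-2}<\infty$, and take
\begin{equation}\label{e:PY}
\alpha tr_t^d=\log t+n\log\log t+\beta+\frac{n^2\log\log t}{\log t}.
\end{equation}
They prove that the error in \eqref{e:HJ} is then $O(1/\log t)$, plus a boundary term. This is the best rate known to us. For equal radii, related Poisson limits for critical points of distance functions and for the last uncovered regions appear in \cite{BSY,RB}.

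To state our result we need some constants. Put $\zeta:=\theta_{d-1}M_{d-1}$ and, for $d\ge2$,
\[
X_1:=\frac{\alpha\theta_{d-2}M_{d-2}}{\zeta^2},\qquad X_2:=\frac{\alpha^2M_{d-3}}{\zeta^2M_{d-1}}.
\]
For $d=1$ put $X_1:=0$. We write $dv$ for surface measure on a unit sphere (counting measure on $\Sp^0$), and $e_d$ for the last coordinate vector. Take a Poisson process of pairs $(h,v)\in(0,\infty)\times\Sp^{d-1}$ with intensity $dh\,dv$, and let $P$ be the intersection of the half-spaces $\{x:\langle x,v\rangle\le h\}$. Independently, take unit vectors $u_1,\dots,u_d$ with joint density proportional to
\begin{equation}\label{e:u}
|\det(u_1,\dots,u_d)|\,\1\{e_d\text{ is a positive combination of }u_1,\dots,u_d\}.
\end{equation}
With $u_0:=-e_d$, define
\begin{equation}\label{e:T}
T_i:=\{x\in P:\langle x,u_j\rangle\ge0\text{ for }j\in\{0,\dots,d\}\setminus\{i\}\},\qquad T:=\bigcup_{i=1}^dT_i.
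\end{equation}
Let $H_T(v):=\sup_{x\in T}\langle x,v\rangle$ and $\kappa_d:=\E\int_{\Sp^{d-1}}H_T(v)\,dv$. This constant is finite and depends only on $d$. We show in Lemma \ref{l:kappa} that $\kappa_1=1$ and $\kappa_2=5\pi^2/12-1$. Finally, set
\begin{align*}
b_1&:=\frac{2d(d-1)}{\pi}X_1+(k-1)\kappa_d,\\
b_2&:=d(d-1)\Big[\Big(\frac{2(d-2)(d-3)}{\pi^2}-1\Big)X_1^2+\Big(\frac{(d-1)(d-2)}{2\pi^2}-\frac14\Big)X_2\Big].
\end{align*}
Write $\tau(y):=\E[Y^d\1\{Y>y\}]$, and $A_r$ for the closed $r$-neighbourhood of $A$.

\begin{theorem}\label{t:main}
There are a constant $\delta>0$ and a continuous function $\varphi_k:(0,\infty)\to[0,1]$, depending only on $d$, $k$ and $\QQ$, with the following property. If $L:=\alpha tr_t^d=\log t+n\log\log t+O(1)$ as $t\to\infty$, then
\begin{align}
\PP[R_{t,k}\le r_t]={}&\exp\big(-c_{d,k,Y}\lambda_d(A)\,tL^ne^{-L}\varphi_k(L)\big)\nonumber\\
&+O\big(t^{-\delta}+\tau(t^\delta)\log t+\lambda_d(A_{r_t}\setminus A)\big).\label{e:main}
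\end{align}
As $L\to\infty$ we have $\varphi_k(L)\to1$, and more precisely:
\begin{itemize}
\item[(a)] if $d\ge2$, then $\varphi_k(L)=1-b_1/L+o(1/L)$;
\item[(b)] if $M_{d-3}<\infty$, then $\varphi_k(L)=1-b_1/L+O(L^{-2}(\log L)^6)$;
\item[(c)] if $d\ge2$, $k=1$ and $M_{d-4}<\infty$, then $\varphi_1(L)=1-b_1/L+b_2/L^2+O(L^{-3}\log L)$.
\end{itemize}
\end{theorem}

The function $\varphi_k$ is a probability, defined just before Lemma \ref{l:root}. The moment condition in (b) is automatic for $d\ge3$, and that in (c) for $d\ge4$. Both hold whenever $Y$ is bounded away from zero. Together with (a), formula \eqref{e:main} implies the theorem of \cite{PY} without the hypothesis $M_{2d-2}<\infty$. Part (b) includes the case $d=1$, which \cite{PY} does not treat. For example, for discs of equal radius and convex $A\subset\R^2$ we obtain
\begin{equation}\label{e:plane}
\PP[R_{t,1}\le r_t]=\exp\Big(-\lambda_2(A)\,te^{-L}\Big(L-1-\frac{\pi^2}{4L}\Big)\Big)+O\Big(\frac{\log\log t}{(\log t)^3}\Big).
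\end{equation}

The consequences for the rate of convergence in \eqref{e:HJ} are as follows.

\begin{corollary}\label{c:rate}
Suppose $M_{d+\eps}<\infty$ for some $\eps>0$, and $\lambda_d(A_r\setminus A)=O(r)$ as $r\downarrow0$. Fix $\beta\in\R$, and put $\Delta_t:=\PP[R_{t,k}\le r_t]-e^{-\mu}$.

(i) If $d\ge2$ and $r_t$ is given by \eqref{e:PY}, then $\Delta_t\log t\to\mu e^{-\mu}(b_1-n\beta)$.

(ii) Let $L=\alpha tr_t^d$ be a solution of $tL^ne^{-L}\phi(L)=e^{-\beta}$ with $L\sim\log t$. Then
\[
\Delta_t=\begin{cases}
O\big((\log\log t)^6/(\log t)^2\big)&\text{if $\phi(L)=1-b_1/L$, in case (b)};\\
O\big((\log\log t)/(\log t)^3\big)&\text{if $\phi(L)=1-b_1/L+b_2/L^2$, in case (c)};\\
O(t^{-\delta'})\text{ for some }\delta'>0&\text{if $\phi=\varphi_k$, for all $d$ and $k$}.
\end{cases}
\]
\end{corollary}

Thus with the choice \eqref{e:PY} the rate $1/\log t$ is exact for all but one value of $\beta$. We can also find the exact moment condition for Theorem \ref{t:HJ}. Coverage by arcs of random length was studied in \cite{Janson83}, and we claim no novelty for the next result when $d=1$.

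\begin{corollary}\label{c:iff}
Assume only that $M_d<\infty$. The conclusion of Theorem \ref{t:HJ} holds for every $\beta$ if and only if $\tau(y)\log y\to0$ as $y\to\infty$.
\end{corollary}

We outline the proof. As in \cite{HallZW,Janson,PY}, we detect vacancy through points where $d$ spheres meet. Penrose and Yang count all local minima of the vacant set. Several of these may lie close together, and we keep only the lowest, which we call a {\em root}. This follows Aldous's clumping heuristic \cite{Aldous}; conditional probabilities similar to $\varphi_k$ also occur in \cite{Janson}. Roots are well separated, so their number is Poisson up to a polynomially small error (Section \ref{s:count}).

Most of the work is in estimating the intensity of roots. For $k=1$ we compute the Euler characteristic of a clump of vacancy in two ways, from the height function and from the distance to a vacant point (Section \ref{s:one}). For other uses of Morse theory in coverage, see \cite{BW,RB}. The first count has an explicit mean, which up to sign is the classical Euler characteristic density of the Boolean model \cite[Section 9.1]{SW}. The second count equals one unless some spheres meet in a very small sphere. This exception matters at the third term: it gives the $\pi^2/(4L)$ in \eqref{e:plane}, which the Euler characteristic misses. For $k\ge2$ we compare with $k=1$ by replacing spheres with tangent hyperplanes (Section \ref{s:k}), an approximation due to Hall \cite{HallZW} and refined in the plane in \cite{CMP}.

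Some questions remain open. We have no closed form for $\kappa_d$ when $d\ge3$, and we do not know whether $\varphi_k$ has an expansion to all orders. The logarithmic factors in (b) and (c) are probably unnecessary. Our geometric arguments are specific to balls.

\section{Reduction to counting roots}\label{s:count}

After dilation by $1/r$, the model has intensity $s:=tr^d$ and scale parameter $1$. We therefore work with $\xi:=\xi_s$, identify $(x,a)$ with the grain $B(x,a)$, and put $L=\alpha s$. Throughout, $s$ is large. The positive constants $c,C$ do not depend on $s$ and may change from line to line. An {\em intensity} is a mean number per unit volume. For the Mecke formula, see \cite{LP}.

Since $M_d<\infty$, almost surely each bounded set meets finitely many grains. Let $W_k$ be the closed set of points interior to fewer than $k$ grains. For a grain $i=(x_i,a_i)$ put $f_i(y):=\|y-x_i\|^2-a_i^2$. For a finite nonempty set $I$ of grains, let $S_I$ be the intersection of their boundaries.

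\begin{lemma}\label{l:gen}
Almost surely, for all $I\subset\xi$ and $q\in S_I$:

(i) the vectors $q-x_i$, $i\in I$, are linearly independent;

(ii) if $e_d=\sum_{i\in I}\eta_i(q-x_i)$, then every $\eta_i\ne0$ and $\sum_i\eta_i\ne0$.

\noindent Given such a configuration, almost every $z\in\R^d$ satisfies, for all $I$ and $q\in S_I$:

(iii) if $q-z=\sum_{i\in I}\eta_i(q-x_i)$, then every $\eta_i\ne0$ and $\sum_i\eta_i\ne1$.
\end{lemma}

\begin{proof}
For fixed radii, the map $(q,v_1,\dots,v_m)\mapsto(q-a_iv_i)_{i\le m}$ on $\R^d\times(\Sp^{d-1})^m$ has surjective derivative exactly when the $v_i$ are linearly independent. Sard's theorem and the Mecke formula give (i).

By (i), a nonempty $S_I$ is a manifold of dimension $d-|I|$. As $q$ ranges over $S_I$ and $(\eta_i)$ over an affine hyperplane, the pair $(q,(\eta_i))$ ranges over a manifold of dimension $d-1$. So the set of $z$ violating (iii) is null. So too is the cone of vectors that would violate (ii) in place of $e_d$. Now (ii) follows from Fubini's theorem and the rotation invariance of $\xi$.
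\end{proof}

By (i), from any point one can move so as to leave all grains having that point on their boundary. Hence $W_k$ is the closure of the open set $V_k$ of points lying in fewer than $k$ grains.

Call $q\in S_I$ the {\em summit} of $I$, of {\em order} $|I|$, if $e_d=\sum_{i\in I}\eta_i(q-x_i)$ with all $\eta_i>0$. It is then the unique highest point of the intersection of these grains, where height means the last coordinate. By (ii) it lies on no other sphere. Let $\nu_m$ be the intensity of summits of order $m$, covered or not. We write $[x^d]$ for the coefficient of $x^d$.

\begin{lemma}\label{l:nu}
For $1\le m\le d$,
\[
\nu_m=d!\,\theta_d\frac{s^m}{m!}[x^d]\psi(x)^m,\qquad\text{where}\quad\psi(x):=\sum_{j=1}^d\frac{\theta_{d-j}M_{d-j}}{j!\,\theta_j}x^j.
\]
In particular $\nu_d=\theta_d(s\zeta/2)^d=c_{d,1,Y}\,sL^{d-1}$. For $d\ge2$ and $d\ge3$ respectively,
\begin{equation}\label{e:ratios}
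\frac{\nu_{d-1}}{\nu_d}=\frac{2d(d-1)X_1}{\pi L},\qquad
\frac{\nu_{d-2}}{\nu_d}=\frac{d(d-1)(d-2)}{\pi^2L^2}\Big(2(d-3)X_1^2+\frac{d-1}2X_2\Big).
\end{equation}
\end{lemma}

\begin{proof}
By the iterated principal kinematic formula \cite[Section 5.1]{SW}, the set of $(x_2,\dots,x_m)$ for which $B(o,a_1),B(x_2,a_2),\dots,B(x_m,a_m)$ have a common point has measure
\[
d!\,\theta_d\,[x^d]\prod_{i=1}^m\sum_{j=0}^d\frac{\theta_{d-j}a_i^{d-j}}{j!\,\theta_j}x^j.
\]
Hence the $m$-sets of grains with a common point have intensity $d!\theta_d[x^d](L+s\psi(x))^m/m!$. By the Karush--Kuhn--Tucker (KKT) conditions and Lemma \ref{l:gen}, the highest common point is the summit of a unique subset, and is interior to the other grains. By the Mecke formula the same intensity is therefore $\sum_{j=1}^m\nu_jL^{m-j}/(m-j)!$. Induction on $m$ gives the formula for $\nu_m$.

The rest follows from $d!\,\theta_d\theta_{d-1}=2^d\pi^{d-1}$ and the first three coefficients of $\psi$. When present, these are $\zeta/2$, $\theta_{d-2}M_{d-2}/(2\pi)$ and $(d-1)\theta_{d-1}M_{d-3}/(16\pi^2)$.
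\end{proof}

Order $\R^d$ lexicographically, comparing heights first. A {\em root} is a point $q\in W_k$ that precedes every other point of $W_k\cap B(q,1)$. Distinct roots are more than distance $1$ apart. Let $\gamma_k$ be their intensity.

The configuration seen from a candidate root consists of three independent parts:
\begin{itemize}
\item the set $\mathcal U$ of grains $B(-a_iu_i,a_i)$, $1\le i\le d$, where $(u_i)$ has the law \eqref{e:u} and, independently, the $a_i$ are i.i.d.\ with law $a^{d-1}\QQ(da)/M_{d-1}$;
\item the process $\xi^+$ of those grains of $\xi$ that do not contain $o$;
\item i.i.d.\ grains $B'_1,\dots,B'_{k-1}$, whose law is $\alpha^{-1}\lambda_d\otimes\QQ$ restricted to grains containing $o$.
\end{itemize}
Define $\varphi_k(L)$ to be the probability that $o$ is a root of this configuration. It depends on $s$ only through the finite Poisson process of grains of $\xi^+$ meeting $B(o,1)$, so it is continuous in $L$.

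\begin{lemma}\label{l:root}
Almost surely, every root is a summit of order $d$ and is interior to exactly $k-1$ grains. Moreover $\gamma_k=c_{d,k,Y}\,sL^ne^{-L}\varphi_k(L)$.
\end{lemma}

\begin{proof}
Let $I$ be the set of grains whose boundary contains a root $q$. Near $q$, the set $\{f_i\ge0,\ i\in I\}$ lies in $W_k$, so $q$ is a local minimum of height on it. By the KKT conditions and Lemma \ref{l:gen}(ii), $q$ is the summit of $I$. If $|I|<d$, then nearby points of $S_I$ are lower and lie in $W_k$, which is impossible. If $q$ were interior to fewer than $k-1$ grains, we could drop one constraint and apply the KKT conditions again, contradicting Lemma \ref{l:gen}(ii).

The substitution $x_i=q-a_iu_i$, $1\le i\le d$, has Jacobian $|\det(u_1,\dots,u_d)|\prod_ia_i^{d-1}$. The number of grains of $\xi$ containing $o$ is Poisson with mean $L$. So the Mecke formula gives $\gamma_k=\nu_de^{-L}L^{k-1}\varphi_k(L)/(k-1)!$, and Lemma \ref{l:nu} completes the proof.
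\end{proof}

The next estimate shows that clumps of vacancy have diameter of order $1/s$. Put
\begin{equation}\label{e:g}
g(v):=\E\,\lambda_d\big(B(ve_d,Y)\setminus B(o,Y)\big)=\E\int_{\R^{d-1}}\min\big(v,2(Y^2-\|y\|^2)_+^{1/2}\big)\,dy.
\end{equation}
This function is concave and nondecreasing with $g(0)=0<g(1)$, so $g(v)\ge c\min(v,1)$.

\begin{lemma}\label{l:two}
Let $D,D'$ be balls of radius $u\ge1/s$, and let $0\le v\le1$. Then
\[
\PP\big[\exists\,x\in W_k\cap D,\ x'\in W_k\cap D':\|x-x'\|\ge v\big]\le C(su)^{2d}s^{k-1}e^{-L-csv}.
\]
The same holds if all grains of radius greater than $y$ are deleted, provided $s\tau(y)\le1$.
\end{lemma}

\begin{proof}
Let $\mathcal B(x)$ be the set of possible grains, of undeleted radius, whose interior contains $B(x,1/s)$. It differs from the set of all grains containing $x$ by a set of $s\lambda_d\otimes\QQ$-measure at most $d\theta_dM_{d-1}+\theta_d$. So $\mathcal B(x)$ has measure between $L-C$ and $L$, and $\mathcal B(x')\setminus\mathcal B(x)$ has measure at least $sg(\|x-x'\|)-C$.

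If $B(x,1/s)$ and $B(x',1/s)$ both meet $W_k$, then each of these two disjoint sets contains fewer than $k$ points of $\xi$. When $\|x-x'\|\ge v-2/s$, this has probability at most $Cs^{k-1}e^{-L}e^{-csv}$. Now cover each of $D$ and $D'$ by $C(su)^d$ balls of radius $1/s$.
\end{proof}

\begin{proposition}\label{p:poisson}
There is $\delta>0$, depending only on $d,k,\QQ$, for which \eqref{e:main} holds.
\end{proposition}

\begin{proof}
Here $s\sim\alpha^{-1}\log t$ and $ts^ne^{-L}=O(1)$. Let $D:=r_t^{-1}A$, and let $N$ be the number of roots in $D$. Since $r_t^{-d}=t/s$, Lemma \ref{l:root} shows that $\gamma_kr_t^{-d}=O(1)$ and that the main term of \eqref{e:main} is $e^{-\E N}$. Tile space by cubes of diameter $1$; then $O(t/s)$ of them meet $D$.

A root in $D^o$ forces $D\cap V_k\neq\varnothing$. Conversely, suppose $x\in D\cap V_k$, and no point of $W_k$ has distance from $x$ in $[1,2]$. Then the first point of $W_k\cap B(x,1)$ is a root. By Lemma \ref{l:two}, the probability that some $x\in D\cap V_k$ fails the distance condition is at most $Cts^{2d+k}e^{-L-cs}=O(t^{-c})$. By Markov's inequality for the number of roots in $r_t^{-1}(A_{r_t}\setminus A^o)$,
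\begin{equation}\label{e:covN}
\PP[R_{t,k}\le r_t]=\PP[N=0]+O\big(t^{-c}+\lambda_d(A_{r_t}\setminus A)\big).
\end{equation}

Next we truncate the radii, as in \cite{PY}. Put $y:=t^\delta$. We may assume $s\tau(y)\le1$, since otherwise \eqref{e:main} is trivial. Let $\xi'$ consist of the grains of radius at most $y$, and let $N'$ count its roots in $D$. Suppose $q$ is a root for exactly one of $\xi$ and $\xi'$. Then $q$ is the summit of a $d$-set $I\subset\xi$ and is interior to fewer than $k$ grains of $\xi'$. Also some grain of $\xi\setminus\xi'$, possibly in $I$, meets $B(q,1)$. By the Mecke formula and the independence of $\xi'$ and $\xi\setminus\xi'$, such points have intensity at most
\[
C\nu_ds^{k-1}e^{-L}\big(\E[Y^{d-1}\1\{Y>y\}]+s\E[(Y+1)^d\1\{Y>y\}]\big).
\]
Hence $\E|N-N'|=O(s\tau(y))$.

Write $N'=\sum_QJ_Q$, where $J_Q$ indicates a root of $\xi'$ in $Q\cap D$, and $Q$ runs over the cubes. Each $J_Q$ is independent of the family of indicators outside a neighbourhood $\mathcal N_Q$ of $O(y^d)$ cubes. The Chen--Stein bound \cite[Theorem 1]{AGG} states that
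\[
|\PP[N'=0]-e^{-\E N'}|\le\sum_Q\sum_{Q'\in\mathcal N_Q}\E J_Q\,\E J_{Q'}+\sum_Q\sum_{Q'\in\mathcal N_Q\setminus\{Q\}}\E[J_QJ_{Q'}].
\]
We have $\E J_Q\le C\nu_ds^{k-1}e^{-L}=O(s/t)$. Since roots are more than distance $1$ apart, Lemma \ref{l:two} gives $\E[J_QJ_{Q'}]=O(t^{-1-c})$ for $Q\ne Q'$. So the right side is $O(y^d(s/t+t^{-c}))$, which is $O(t^{-\delta})$ for small enough $\delta$. Combining these estimates with \eqref{e:covN} proves \eqref{e:main}.
\end{proof}

\section{Expansion of the expectation for $k=1$}\label{s:one}

In this section $k=1$ and $W:=W_1$. Put $\omega_m:=s\E[\max(1,sY)^{m-3}]$. This is nondecreasing in $m$, and is at least $cs^{m-2}$.

\begin{proposition}\label{p:one}
As $s\to\infty$,
\begin{equation}\label{e:one}
e^L\gamma_1=\sum_{m=1}^d(-1)^{d-m}\nu_m+O(\omega_d).
\end{equation}
If $d\ge2$ and $M_{d-4}<\infty$, then
\begin{equation}\label{e:oneb}
e^L\gamma_1=\sum_{m=1}^d(-1)^{d-m}\nu_m-\nu_d\frac{d(d-1)(X_1^2+X_2/4)}{L^2}+O(s^{d-3}\log s).
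\end{equation}
\end{proposition}

We start with two geometric lemmas, for a configuration as in Lemma \ref{l:gen}. A nonempty $S_I$ is a sphere of dimension $d-|I|$. We write $o_I$ for its centre, which lies in the affine hull of the $x_i$, and $\rho_I$ for its radius. The sphere lies in the flat through $o_I$ orthogonal to this hull. Let $\Sigma_I$ be the simplex with vertices $x_i$, $i\in I$.

A {\em clump} is a nonempty set $K\subset W$ of diameter at most $1/2$ whose distance from $W\setminus K$ exceeds $1$. Clumps are compact and pairwise disjoint, and each contains exactly one root. Given a clump $K$, choose $z\in K\cap V_1$ satisfying Lemma \ref{l:gen}(iii); this is possible since $W$ is the closure of $V_1$. Call $I$ {\em critical} for $K$ if, for some $q\in S_I\cap K$,
\begin{equation}\label{e:crit}
q-z=\sum_{i\in I}\eta_i(q-x_i)\quad\text{with all }\eta_i>0.
\end{equation}

We use the Morse relation for manifolds with corners \cite{JJT,SOA}, in the following form. Let a compact set $K$ be given, in a neighbourhood of itself, by finitely many smooth inequalities $f_i\ge0$, with the gradients of the active constraints linearly independent at each point. Let $F$ be smooth. At each $q\in K$ where $\nabla F=\sum\eta_i\nabla f_i$, the sum being over active constraints, suppose that no $\eta_i$ vanishes, and that the Hessian of $F-\sum\eta_if_i$ is nonsingular on the orthogonal complement of the active gradients. Let $\iota(q)$ be its number of negative eigenvalues there. Then the Euler characteristic is $\chi(K)=\sum(-1)^{\iota(q)}$, summed over those $q$ with all $\eta_i>0$.

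\begin{lemma}\label{l:morse}
Let $N_m(K)$ be the number of summits of order $m$ in a clump $K$. Then
\begin{equation}\label{e:morse}
\sum_{m=1}^d(-1)^{d-m}N_m(K)=1+\sum_{I\text{ critical for }K}(-1)^{d-|I|}.
\end{equation}
Every critical $I$ has $\rho_I\le\frac12\diam K$.
\end{lemma}

\begin{proof}
Lemma \ref{l:gen} verifies the hypotheses of the Morse relation for $F(y)=2\langle y,e_d\rangle$ and for $F(y)=\|y-z\|^2$. For the first function the Hessian is $-2\sum\eta_i$ times the identity, so the left side of \eqref{e:morse} is $\chi(K)$.

For the second function, $z$ itself contributes $1$. Suppose \eqref{e:crit} holds, and put $\eta:=\sum\eta_i$. By Lemma \ref{l:gen}(iii), $q$ lies on no sphere outside $I$. Since $z$ is uncovered,
\[
0<f_i(z)=\|q-z\|^2-2\langle q-z,q-x_i\rangle,\qquad i\in I.
\]
Multiplying by $\eta_i$ and summing gives $\eta>2$. So the Hessian, which is $2(1-\eta)$ times the identity, is negative definite, and $\iota(q)=d-|I|$. Moreover
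\begin{equation}\label{e:bar}
q-z=\eta(q-\bar x)\quad\text{with }\bar x\in\Sigma_I\text{ and }\eta>2.
\end{equation}
Thus $\rho_I\le\|q-\bar x\|\le\frac12\diam K$. Also, the component of $z-o_I$ orthogonal to $\Sigma_I$ is $(1-\eta)(q-o_I)$, so $q$ is determined by $I$ and $z$. Hence the right side of \eqref{e:morse} is also $\chi(K)$.
\end{proof}

For $d\ge2$, call a $d$-set $I$ a {\em pinch} if $S_I$ consists of two points of $W$, with $o_I\in\Sigma_I$ and $\rho_I\le1/4$. In the plane, a pinch is a pair of slightly overlapping discs with both crossing points uncovered. For a $d$-set with $S_I\neq\varnothing$, let $\sigma_I$ be the least distance from $o_I$ to the affine hull of a facet of $\Sigma_I$. The next lemma shows that critical $d$-sets are usually the same as pinches.

\begin{lemma}\label{l:pinch}
Let $d\ge2$, let $K$ be a clump with $\diam K\le u$, and let $I$ be a $d$-set with $S_I\cap K\ne\varnothing$ and $\sigma_I>u$. If $I$ is a pinch, then it is critical. If $I$ is critical but is not a pinch, then there are $q'\in S_I$ and a grain $(x,a)\in\xi\setminus I$ with
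\begin{equation}\label{e:shallow}
0<a-\|q'-x\|\le u^2(\sigma_I^{-1}+a^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Take $o_I$ as the origin, and write $S_I=\{\pm\rho_Ie\}$ with $e$ a unit vector. Write $z=z'+he$ with $z'\perp e$. Since $f_i(z)>0$, we have $2\langle z',x_i\rangle<\|z\|^2$ for $i\in I$. If $o\in\Sigma_I$, then $\Sigma_I$ contains the ball of radius $\sigma_I$ about $o$ in $e^\perp$, and so
\begin{equation}\label{e:horn}
\|z'\|\le\|z\|^2/(2\sigma_I).
\end{equation}

Suppose $I$ is a pinch. Then $S_I\subset K$, so $\|z\|\le u$ and $\|z'\|<\sigma_I$. Choose the sign of $e$ so that $h\le0$, and put $q:=\rho_Ie$ and $\eta:=1-h/\rho_I\ge1$. Then $q-z=\eta(q-z'/\eta)$, and $z'/\eta$ lies in the relative interior of $\Sigma_I$. This gives \eqref{e:crit}.

Suppose instead that \eqref{e:crit} holds with $q=\rho_Ie$. In \eqref{e:bar} we have $\|\bar x\|\le\|q-\bar x\|<\sigma_I$, so $o\in\Sigma_I$. Also $h=(1-\eta)\rho_I<-\rho_I$, so $\|z\|\le\|z-q\|\le u$. By \eqref{e:horn}, some point $y$ of the segment $[q,z]$ is within $u^2/(2\sigma_I)$ of $q':=-q$. If $I$ is not a pinch, then $q'$ is interior to another grain $B(x,a)$. Neither $q$ nor $z$ is interior to that grain, so $\|y-x\|^2-a^2\ge-\|q-z\|^2/4$. Hence $a-\|y-x\|\le u^2/(4a)$, and \eqref{e:shallow} follows.
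\end{proof}

Next we measure the sets $I$ with $\rho_I$ small. By translation invariance, the restriction of $(\lambda_d\otimes\QQ)^m/m!$ to $\{S_I\ne\varnothing\}$ is the product of Lebesgue measure for $o_I$ and a measure $\MM_m$ on $m$-tuples with $o_I=o$. Write $a_*:=\min_{i\in I}a_i$. For $m\ge2$, up to a rotation such a tuple has the form
\[
x_i=\tilde a_iv_i,\qquad v_i\in\Sp^{m-2},\qquad\tilde a_i:=(a_i^2-w)^{1/2},\qquad w:=\rho_I^2\in(0,a_*^2).
\]
Let $V$ be $(m-1)!$ times the $(m-1)$-dimensional volume of $\Sigma_I$.

\begin{lemma}\label{l:BP}
For $2\le m\le d$, on rotation invariant events,
\begin{equation}\label{e:BP}
\MM_m(dI)=C_{d,m}V^{d-m+2}\,dw\prod_{i=1}^m\tilde a_i^{m-3}\,dv_i\,\QQ(da_i),
\end{equation}
where $C_{d,m}$ is a constant and $C_{d,d}=d\theta_d/(4\,d!)$. For $1\le m\le d$, $u>0$ and $0<y\le\infty$,
\begin{equation}\label{e:small}
\MM_m[\rho_I\le u,\ a_*\le y]\le Cu^2\,\E[\max(Y,u)^{m-3}\1\{Y\le y\}].
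\end{equation}
\end{lemma}

\begin{proof}
The affine Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{SW} expresses Lebesgue measure on $m$-tuples as an integral over $(m-1)$-flats and $m$-tuples in each flat. The weight is a constant times $V^{d-m+1}$. For $m=d$ the constant is $d\theta_d/2$, when the direction of the flat has the uniform probability law.

Within a flat, substitute $x_i=o_I+\tilde a_iv_i$. The directions tangent to the spheres contribute $\prod\tilde a_i^{m-2}$ to the Jacobian. The normal components are $\langle v_i,do_I\rangle-dw/(2\tilde a_i)$, and contribute $V/(2\prod\tilde a_i)$. This proves \eqref{e:BP}.

Suppose $a_1=a_*$. Hadamard's inequality for the edges at $x_1$ gives $V\le\prod_{i\ge2}(2\tilde a_i)$. So the density in \eqref{e:BP} is at most
\begin{equation}\label{e:dens}
C\tilde a_1^{m-3}\prod_{i\ge2}a_i^{d-1}.
\end{equation}
The integral of $\tilde a_1^{m-3}$ over $0<w<\min(u,a_1)^2$ is at most $2u^2\max(a_1,u)^{m-3}$. This gives \eqref{e:small} for $m\ge2$. For $m=1$ it holds because $\rho_I=a_1$.
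\end{proof}

\begin{lemma}\label{l:det}
Let $v_1,\dots,v_m$ be independent and uniform on $\Sp^{m-1}$, except that $v_1$ may be fixed. Let $l_1,\dots,l_m\ge l>0$, and let $\sigma$ be the distance from $o$ to the affine hull of the $l_iv_i$. Then for $y>0$ and $s\ge2$,
\[
\E\min(1,y/\sigma)\le C(y/l+1/s)\log s.
\]
\end{lemma}

\begin{proof}
Let $D:=|\det(v_1,\dots,v_m)|$. Each $v_i$ has component at most $\sigma/l$ along the normal to the affine hull. Expanding the determinant in that coordinate gives $D\le m\sigma/l$.

For $m=1$ we have $D=1$. Otherwise $D$ is the product of the distances of $v_i$ from the span of $v_1,\dots,v_{i-1}$, for $2\le i\le m$. These distances are independent. The last has bounded density near zero, and the others have integrable reciprocals. So $\PP[D\le x]\le Cx$. Now take expectations in $\min(1,x/D)\le\1\{D\le1/s\}+x/\max(D,1/s)$, with $x=my/l$.
\end{proof}

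If $M_{d-4}<\infty$, then \eqref{e:small} gives
\begin{equation}\label{e:tiny}
\MM_d[\rho_I\le u,\ a_*\le2u]\le Cu^3,\qquad 0<u\le1.
\end{equation}

\begin{lemma}\label{l:pinchmean}
If $d\ge2$ and $M_{d-4}<\infty$, the intensity of pinches is
\[
e^{-L}\Big(\nu_d\frac{d(d-1)(X_1^2+X_2/4)}{L^2}+O(s^{d-3})\Big).
\]
\end{lemma}

\begin{proof}
Put $\Psi(u):=s^d\MM_d[\rho_I\le u,\ o\in\Sigma_I]$. By the Mecke formula, the intensity is
\begin{equation}\label{e:pm}
e^{-L}\int_0^{1/4}e^{-sg(2u)}\,\Psi(du).
\end{equation}

Let $D_i:=|\det(v_j:j\ne i)|$. If $o\in\Sigma_I$ then $V=\sum_iD_i\prod_{j\ne i}\tilde a_j$. This expression is unchanged by reversing any $v_j$. For almost all $(v_j)$, exactly two of the $2^d$ choices of signs give $o\in\Sigma_I$. For independent uniform $v_j\in\Sp^{d-2}$,
\[
\E[D_1^2]=\frac{(d-1)!}{(d-1)^{d-1}},\qquad \E[D_1D_2]=\frac{4\theta_{d-2}^2}{(d-1)\theta_{d-1}^2}\E[D_1^2].
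\]
The first identity comes from expanding the determinant. For the second, condition on $v_3,\dots,v_d$, and use that a coordinate of $v_1$ has second moment $1/(d-1)$ and mean modulus $2\theta_{d-2}/((d-1)\theta_{d-1})$. So the integral of the density in \eqref{e:BP} over those $(v_i)$ with $o\in\Sigma_I$ is
\[
\frac{(d-1)\theta_d}2\Big(\frac{\theta_{d-1}}2\Big)^d\Big(\sum_i\frac1{\tilde a_i^{2}}+\frac{4\theta_{d-2}^2}{(d-1)\theta_{d-1}^2}\sum_{i\ne j}\frac1{\tilde a_i\tilde a_j}\Big)\prod_i\tilde a_i^{d-1}.
\]

For $w\le u^2$ and $a_*>2u$, replacing each $\tilde a_i$ by $a_i$ changes this by at most $Cua_*^{-3}\prod a_i^{d-1}$, whose $\QQ^d$-integral is $O(u)$. The region $w\le u^2$, $a_*\le2u$ contributes $O(u^3)$ before the replacement, by \eqref{e:tiny}. It also contributes $O(u^3)$ after it, since there $a_*^{-2}\le2ua_*^{-3}$. Hence for $u\le1/4$,
\[
\Psi(u)=\psi_0u^2+O(s^du^3),\qquad\psi_0:=\nu_d\binom d2\Big(\frac{M_{d-3}}{M_{d-1}}+\frac{4\theta_{d-2}^2M_{d-2}^2}{\zeta^2}\Big).
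\]

By \eqref{e:g}, $v\theta_{d-1}\E[(Y-v/2)_+^{d-1}]\le g(v)\le\zeta v$, so $g(v)=\zeta v+O(v^2)$. Therefore $|e^{-sg(2u)}-e^{-2s\zeta u}|\le Csu^2e^{-csu}$ for $u\le 1/4$. Integration by parts now shows that the integral in \eqref{e:pm} is $\psi_0/(2s^2\zeta^2)+O(s^{d-3})$, which is the stated value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:one}]
In applying the Mecke formula we use repeatedly that deleting grains enlarges $W$.

If $x\in W$ and no point of $W$ has distance from $x$ in $[1/4,2]$, then $W\cap B(x,1/4)$ is a clump. So by Lemma \ref{l:two}, the summits in $W$ that lie in no clump have intensity $O(e^{-L-cs})$. The same holds for roots and for pinches. These contributions are negligible. All summits of order $m$ in $W$ together have intensity $\nu_me^{-L}$.

For an integer $1\le j\le s$, let $E_j(x)$ be the event that $W\cap B(x,2j/s)$ contains two points at distance at least $(j-1)/s$. Lemma \ref{l:two} gives $\PP[E_j(x)]\le Ce^{-L-cj}$. Call $I$ {\em $j$-small} if $S_I\ne\varnothing$, $\rho_I\le j/s$, and $E_j(o_I)$ holds for $\xi\setminus I$. By \eqref{e:small}, the $m$-sets that are $j$-small for some $j$ have intensity at most
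\begin{equation}\label{e:err}
\sum_jCe^{-L-cj}s^m\MM_m[\rho_I\le j/s]\le\sum_jCe^{-L-cj}j^{d+2}\omega_m\le Ce^{-L}\omega_m.
\end{equation}

Every critical set or pinch of a clump $K$ is $j$-small with $j=\lceil s\diam K\rceil$. It has $\rho_I\le1/4$, so it belongs to no other clump. Sum \eqref{e:morse} over the clumps with root in a large cube, and bound the number of critical sets by the number of small sets. This bound does not involve $z$, so no measurable choice of $z$ is needed. Take expectations, divide by the volume, and let the cube grow. Everything counted lies within distance $1$ of the corresponding root, so boundary effects vanish. By \eqref{e:err} we obtain \eqref{e:one}.

Now let $d\ge2$ and $M_{d-4}<\infty$. Critical sets with $|I|<d$ contribute $O(e^{-L}\omega_{d-1})=O(e^{-L}s^{d-3})$. We replace critical $d$-sets by pinches. By Lemma \ref{l:pinch}, a set $I$ for which the two notions differ is $j$-small for some $j$ and, with $u=j/s$, either has $\sigma_I\le u$ or admits a grain satisfying \eqref{e:shallow}. The possible such grains have $s\lambda_d\otimes\QQ$-measure at most $Csu^2(1+1/\sigma_I)$. Applying the Mecke formula to this extra grain as well, we bound the intensity of these sets by
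\begin{equation}\label{e:err2}
\sum_jCe^{-L-cj}j^2s^d\int\1\{\rho_I\le j/s\}\min\Big(1,\frac{1+1/\sigma_I}s\Big)\MM_d(dI).
\end{equation}

The part of the integral with $a_*\le2u$ is $O(u^3)$ by \eqref{e:tiny}. Elsewhere $a_i/2\le\tilde a_i\le a_i$. By Lemma \ref{l:det}, applied to each facet, the minimum then has average at most $C(1+1/a_*)s^{-1}\log s$ over $(v_i)$. By \eqref{e:dens}, this part is at most $C(M_{d-3}+M_{d-4})u^2s^{-1}\log s$. So \eqref{e:err2} is $O(e^{-L}s^{d-3}\log s)$. Summing \eqref{e:morse} as before and using Lemma \ref{l:pinchmean} gives \eqref{e:oneb}.
\end{proof}

\section{Expansion of the expectation for $k\ge2$}\label{s:k}

For $k\ge2$ a candidate root can fail in a further way. The boundary of one of the $k-1$ grains covering it may pass nearby, and expose a lower point.

\begin{proposition}\label{p:k}
Let $k\ge2$. As $s\to\infty$, $\varphi_k(L)-\varphi_1(L)\to0$. If $M_{d-2}<\infty$, then
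\[
\varphi_k(L)=\varphi_1(L)-(k-1)\kappa_d/L+O(s^{-2}(\log s)^6).
\]
\end{proposition}

\begin{proof}
{\em Step 1: reduction to one covering grain.} We use the configuration that defines $\varphi_k$. For $j=0,1$, let $U_j$ be the set of points of $B(o,1)$ that strictly precede $o$ and are interior to at most $j$ grains of $\mathcal U\cup\xi^+$. Thus $\varphi_1(L)=\PP[U_0=\varnothing]$.

Put $\ell:=K_0s^{-1}\log s$ for a large constant $K_0$. Let $G$ be the event that each $x$ with $\ell\le\|x\|\le1$ is interior to at least $k$ grains of $\xi^+$. The event $\xi=\xi^+$ has probability $e^{-L}$ and is independent of $G$. So Lemma \ref{l:two} gives $\PP[G^c]\le Cs^{2d+k}e^{-cs\ell}\le s^{-2}$.

The interior of $B'_j$ fails to contain $B(o,\ell)$ with probability $O(\ell)$. So outside an event of probability $O(\ell^2)$, the event $G$ holds and there is at most one such $j$. In that case $o$ is a root exactly when $U_0=\varnothing$ and $U_1\subset(B'_j)^o$ for every $j$. Hence
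\begin{equation}\label{e:red}
\varphi_k(L)=\varphi_1(L)-(k-1)\PP[G,\ U_0=\varnothing,\ U_1\not\subset(B'_1)^o]+O(\ell^2).
\end{equation}
On $G$ we have $U_1\subset B(o,\ell)$, so the probability in \eqref{e:red} is $O(\ell)$. This proves the first assertion. From now on assume $M_{d-2}<\infty$.

{\em Step 2: hyperplanes.} Write a grain as $B((a+h)v,a)$, with $v\in\Sp^{d-1}$ and $h>-a$. In these coordinates $\lambda_d\otimes\QQ$ is $(a+h)^{d-1}dh\,dv\,\QQ(da)$, and
\[
\|x-(a+h)v\|^2-a^2=\|x-hv\|^2+2a(h-\langle x,v\rangle).
\]
So $x$ is not interior to the grain if $\langle x,v\rangle\le h$. Conversely, when $\|x\|\le\ell$ and $|h|\le\ell$,
\begin{equation}\label{e:flat}
x\text{ is not interior to the grain}\quad\Longrightarrow\quad\langle x,v\rangle\le h+2\ell^2/a.
\end{equation}

We apply this first to $B'_1$. If $h<-\ell$, its interior contains $B(o,\ell)$. For $-\ell\le h<0$, its density $\alpha^{-1}(a+h)^{d-1}\1\{h>-a\}$ differs from $\alpha^{-1}a^{d-1}$ by at most $C\ell a^{d-2}$. It follows that, uniformly over sets $U\subset B(o,\ell)$ with $o$ in their closure,
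\begin{equation}\label{e:width}
\PP[U\not\subset(B'_1)^o]=\frac{M_{d-1}}\alpha\int H_U(v)\,dv+O(\ell^2).
\end{equation}

Next realise $\xi^+$ as the union of a Poisson process $\Pi$ with intensity $sa^{d-1}dh\,dv\,\QQ(da)$ on $\{h>0\}$ and an independent remainder. Let $G'$ be the event that $G$ holds and the remainder has no point with $h\le\ell$. Then $\PP[G']=1-O(s\ell^2)$.

Define $P$ from the pairs $(h,v)$ of $\Pi$, and define $T_i$ and $T$ by \eqref{e:T}, using the vectors $u_i$ of $\mathcal U$. These are the sets of Section \ref{s:intro} scaled by $1/(sM_{d-1})$. Therefore
\begin{equation}\label{e:scale}
\frac{M_{d-1}}\alpha\,\E\int H_T(v)\,dv=\frac{\kappa_d}L.
\end{equation}
Cover $\Sp^{d-1}$ by finitely many caps of angular radius $\pi/6$. If $P$ has a point of norm greater than $y$ with direction in one of these caps, then $\Pi$ has no point with $v$ in that cap and $h<y/2$. So
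\begin{equation}\label{e:tail}
\PP[P\not\subset B(o,y)]\le Ce^{-csy}.
\end{equation}
In particular $\kappa_d<\infty$. On $G'$ we have $P\subset B(o,\ell)$, since every point of norm $\ell$ is interior to a grain of $\Pi$.

{\em Step 3: comparison of $U_1$ and $T$.} The origin is interior to the simplex with vertices $u_0,\dots,u_d$. Let $\sigma\le1$ be its distance from the nearest facet hyperplane. Let $h_*$ be the least $h$ in $\Pi$; on $G'$ we have $h_*\le\ell$. Let $a_*$ now denote the least radius among $\mathcal U$ and the points of $\Pi$ with $h\le\ell$. Put
\[
\Theta:=\min\Big(1,\frac{4\ell^2}{a_*h_*\sigma}\Big),\qquad G'':=G'\cap\{\Theta<1\}.
\]
We claim that on $G''$,
\begin{equation}\label{e:claim}
U_0=\varnothing,\qquad T\subset\overline{U_1},\qquad H_T\le H_{U_1}\le H_T+2\ell\Theta.
\end{equation}

Indeed, here $\sigma>4\ell/a_*$. If $x\in B(o,\ell)$ strictly precedes $o$, then $\langle x,u_i\rangle\le-\sigma\|x\|$ for some $i$, and necessarily $i\ne0$. So $\|x\|^2+2a_i\langle x,u_i\rangle<0$, which means that $x$ is interior to the $i$th grain of $\mathcal U$. Thus $U_0=\varnothing$.

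If moreover $x\in U_1$, then $x$ is interior to no other grain of $\mathcal U\cup\xi^+$. By \eqref{e:flat}, it violates each inequality defining $T_i$ by at most $2\ell^2/a_*$. Let $y_i$ be $h_*/2$ times the outer unit normal to the facet opposite $u_i$. It satisfies all these inequalities with margin at least $\sigma h_*/2$. Hence $(1-\Theta)x+\Theta y_i\in T_i$, and $x$ is within $2\ell\Theta$ of $T$. Finally, each convex set $T_i$ has nonempty interior, and that interior lies in $U_1$. This proves \eqref{e:claim}.

{\em Step 4: the error.} Let $N$ be the number of points of $\Pi$ with $h\le\ell$. The radii in $\mathcal U\cup\Pi$ are independent of the other coordinates, and their reciprocals have mean $M_{d-2}/M_{d-1}$. Bounding maxima by sums and using the Mecke formula,
\[
\E\Big[\frac{\1\{s^{-2}\le h_*\le\ell\}}{a_*h_*}\Big]\le C\,\E\Big[(d+N)\sum_{(h,v,a)\in\Pi}\frac{\1\{s^{-2}\le h\le\ell\}}h\Big]\le Cs(\log s)^2.
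\]
Also $\PP[h_*<s^{-2}]=O(1/s)$. The vector $(u_1,\dots,u_d)$ has a bounded density and is independent of $(a_*,h_*)$. So Lemma \ref{l:det}, applied to each facet, gives $\E[\Theta\1_{G'}]=O(s^{-1}(\log s)^5)$. Hence $1-\PP[G'']$ satisfies the same bound.

The event $G\setminus G''$ therefore contributes $O(\ell s^{-1}(\log s)^5)$ to the probability in \eqref{e:red}. By \eqref{e:tail}, for $K_0$ large the complement of $G''$ contributes at most the same order to the expectation in \eqref{e:scale}. On $G''$, condition on everything except $B'_1$, and use \eqref{e:width} and \eqref{e:claim}. We conclude that the probability in \eqref{e:red} is $\kappa_d/L+O(s^{-2}(\log s)^6)$.
\end{proof}

\begin{lemma}\label{l:kappa}
We have $\kappa_1=1$ and $\kappa_2=5\pi^2/12-1$.
\end{lemma}

\begin{proof}
We return to the scaling of Section \ref{s:intro}. For $d=1$, $T=[-h,0]$ with $h$ standard exponential, so $\kappa_1=1$.

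Let $d=2$, and give the lines $\{\langle x,v\rangle=h\}$ the measure $dh\,dv$. Then $\int H_T$ is the measure of the lines meeting $T=T_1\cup T_2$. The lines meeting a convex set have measure equal to its perimeter. So $\int H_T$ is the sum of the perimeters of $T_1$ and $T_2$, less the measure of the lines meeting both.

Each $T_i$ is the intersection of $P$ with a wedge at $o$. Since $\PP[x\in P]=e^{-2\|x\|}$, each of the four radial sides has mean length $1/2$. By the Mecke formula, $P$ has mean perimeter $\pi\int e^{-2\|x\|}dx=\pi^2/2$, which is $\pi/4$ per unit angle. The two wedge angles add up to the angle between $u_1$ and $u_2$. This angle has density $\pi^{-1}x\sin x$ on $(0,\pi)$, and so has mean $(\pi^2-4)/\pi$. Hence the sum of the perimeters has mean $1+\pi^2/4$.

The two wedges lie on either side of the cone $F:=\{x:\langle x,u_1\rangle\le0,\ \langle x,u_2\rangle\le0\}$, and together with it they fill the lower half-plane. As $P$ is convex, almost every line meets both $T_1$ and $T_2$ if and only if it cuts from $F$ a triangle contained in $P$. By the Mecke formula, the mean measure of such lines is the probability that $P\cap F$ is a triangle. By \eqref{e:u}, $P\cap F$ is the typical cell of an isotropic Poisson line tessellation, placed with its highest vertex at $o$. That cell is a triangle with probability $2-\pi^2/6$ (Miles \cite{Miles}). So $\kappa_2=1+\pi^2/4-(2-\pi^2/6)=5\pi^2/12-1$.
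\end{proof}

\section{Proof of Theorem \ref{t:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:poisson} gives \eqref{e:main}. By Lemmas \ref{l:nu} and \ref{l:root}, $\varphi_1(L)=e^L\gamma_1/\nu_d$, and each $\nu_m$ is a constant multiple of $s^m$. If $M_{d-3}<\infty$, in particular if $d\ge3$, then $\omega_d=O(s^{d-2})$. If $d\le2$, then $\omega_d=o(s)$ by dominated convergence. So for $k=1$, \eqref{e:one} and \eqref{e:ratios} give $\varphi_1(L)\to1$, (a) and (b). Similarly \eqref{e:oneb} and \eqref{e:ratios} give (c).

For $k\ge2$ apply Proposition \ref{p:k}. Its condition $M_{d-2}<\infty$ holds in both (a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rate}]
Since $\tau(y)\le M_{d+\eps}y^{-\eps}$, the error in \eqref{e:main} is $O(t^{-\delta'})$ for some $\delta'>0$. Under \eqref{e:PY},
\[
tL^ne^{-L}=e^{-\beta}\Big(1+\frac{n\beta+o(1)}{\log t}\Big).
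\]
By Theorem \ref{t:main}(a), the exponent in \eqref{e:main} is $-\mu(1+(n\beta-b_1+o(1))/\log t)$. This gives (i).

In (ii), $\phi$ is continuous and tends to $1$. So a solution $L\sim\log t$ exists for large $t$, and any such solution equals $\log t+n\log\log t+\beta+o(1)$. The exponent in \eqref{e:main} is $-\mu\varphi_k(L)/\phi(L)$, and the three bounds follow from Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
Suppose $\tau(y)\log y\to0$. Since $A$ is compact, the error in \eqref{e:main} tends to zero. As $\varphi_k(L)\to1$, we obtain \eqref{e:HJ}.

Conversely, suppose $\tau(y_j)\log y_j\ge\eps>0$ with $y_j\to\infty$. Fix $\beta$ and take $t=y_j^d$, so that $r_ty_j\to\infty$. For large $j$, a grain $B(x,r_ta)$ with $a>y_j$ contains $A$ whenever $x$ is within $r_ta/2$ of a fixed point of $A$. The number of such grains is Poisson with mean $2^{-d}\theta_dtr_t^d\tau(y_j)$. For large $j$ this mean exceeds a constant $\eps'>0$ that does not depend on $\beta$. Hence
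\[
\limsup_{t\to\infty}\PP[R_{t,k}\le r_t]\ge e^{-\eps'}(\eps')^k/k!
\]
for every $\beta$. This contradicts \eqref{e:HJ} when $\beta$ is sufficiently negative.
\end{proof}

\end{document}
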